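\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ques}{Question}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\YY}{\mathfrak{Y}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sspan}{span}
\DeclareMathOperator{\aco}{aco}

\begin{document}

\title{On the subspaces of spaces admitting no separable quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the continuum hypothesis, we construct an Asplund space that contains every separable reflexive space and whose infinite dimensional quotients are all non-separable and indecomposable. Its separable subspaces are exactly the spaces with separable dual that do not have $c_0$ as a quotient.

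We also prove, in ZFC, that each space in this class embeds into a separable space that has hereditarily indecomposable dual and no infinite dimensional quotient with separable dual.
\end{abstract}

\maketitle

\section{Introduction}

A Banach space is said to have a \emph{separable quotient} if some bounded operator maps it onto a separable infinite dimensional Banach space. Banach and Mazur asked whether every infinite dimensional space has one. This is so when the dual contains an unconditional basic sequence \cite{HJ}, and it is so for dual spaces \cite{ADK}. Recently OpenAI \cite{OAI} gave a counterexample under the continuum hypothesis (CH) and proved that none exists if the continuum is real-valued measurable. In his account of the counterexample, S.A. Argyros \cite{Ar} points out that its subspaces are not understood and asks whether it is indecomposable.

The problem has a separable relative, due to W.B. Johnson and H.P. Rosenthal \cite{JR}: must a separable space have an infinite dimensional quotient with separable dual? Argyros and K. Beanland \cite{AB} obtained a negative answer from a construction in \cite{AAT}.

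The main theorem of \cite{AB} is one of several dichotomies saying that a separable space is a quotient of a space with some exotic structure, unless the lifting property of $\ell_1$ forbids it. The model for these is the theorem of Argyros and A. Tolias \cite{AT} that every separable space not containing $\ell_1$ is a quotient of a hereditarily indecomposable (HI) space. In the dual direction, Argyros and Th. Raikoftsalis \cite{AR}, extending \cite{AF}, embedded every separable reflexive space into a reflexive space with HI dual. Such a superspace has, of course, only reflexive quotients.

We prove dichotomies of this kind for the two quotient problems. There is a classical obstruction. Suppose that $X\subset Y$ and that $c_0$ is a quotient of $X$. Then $\ell_1$ embeds into $X^*$ and lifts to $Y^*$, so $Y$ has a separable quotient by \cite{HJ}. If $Y$ is separable, Sobczyk's theorem shows that $c_0$ is a quotient of $Y$. For spaces $X$ with separable dual there is no other obstruction.

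\begin{thm}\label{main}
Assume CH. There is an Asplund space $\YY$ of density $\aleph_1$, all of whose infinite dimensional quotients are non-separable and indecomposable, such that every Banach space $X$ with separable dual satisfies exactly one of the following:
\begin{enumerate}
\item $c_0$ is a quotient of $X$.
\item $X$ is isomorphic to a subspace of $\YY$.
\end{enumerate}
\end{thm}

Thus $\YY$ contains all separable reflexive spaces. It also contains every separable subspace of every Asplund space without separable quotients. We know of no earlier result showing that a space without separable quotients can contain $\ell_2$, or any other infinite dimensional reflexive space. The theorem also gives an indecomposable counterexample to the separable quotient problem, although it does not decide Argyros' question about the particular space of \cite{OAI}. Our second theorem needs no additional axiom.

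\begin{thm}\label{sep}
An infinite dimensional Banach space $X$ with separable dual satisfies exactly one of the following:
\begin{enumerate}
\item $c_0$ is a quotient of $X$.
\item $X$ embeds into a separable space $Y$ such that $Y^*$ is HI and every infinite dimensional quotient of $Y$ has non-separable dual.
\end{enumerate}
\end{thm}

The proof has three steps. First we regard $X$ as a space of functions on $B_{X^*}$ and adjoin nonlinear functions, namely maxima taken over Schreier sets. The functionals of $X$ extend to the larger space, but on no infinite dimensional subspace can this be done by a bounded linear operator. This step replaces the thin sets of \cite{AF,AR}, which go back to the interpolation method of \cite{DFJP}. It uses neither a basis nor reflexivity.

Next we build a conditional sum $G$ of countably or uncountably many spaces, in the spirit of W.T. Gowers' tree space \cite{Go}. We use the saturation method of \cite{Sch,GM}, the coding on $\omega_1$ from \cite{ALT}, and sums over a level of a tree as in J. Hagler's space \cite{Ha}. Non-separable versions of Gowers' space appear in \cite{OAI}, and $c_0$ estimates for special functionals appear in \cite{AT,AAT}.

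Finally, for Theorem \ref{main} we change the predual of $G$ and pass to a quotient. The change of predual is an idea of \cite{OAI}, and we follow its presentation in \cite[Section 2]{Ar}. No result of these two preprints is assumed.

Section 2 contains the first step and Section 3 the second. Theorem \ref{main} is proved in Section 4 and Theorem \ref{sep} in Section 5. All spaces are real. Standard facts on basic sequences and strictly singular operators are in \cite{LT}.

\section{Spaces having no $c_0$ quotient}

In this section $X$ has separable dual and $c_0$ is not a quotient of $X$. By \cite{JR} (see also \cite[2.e.9]{LT}), $X^*$ does not contain $\ell_1$. Hence every bounded sequence in $X^*$ has a weakly Cauchy subsequence. Our goal is the following.

\begin{prop}\label{system}
There are separable Banach spaces $V_0=X,V_1,V_2,\dots$ and a linear subspace $N$ of their algebraic direct sum such that
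$$N^\perp=\Big\{z=(z_n)\in\big(\textstyle\sum V_n^*\big)_{\ell_\infty}:\ \sum_n z_n(v_n)=0\text{ for all }(v_n)\in N\Big\}$$
has these properties.
\begin{enumerate}
\item For each $t\in B_{X^*}$ there is $z\in N^\perp$ with $z_0=t$ and $\sum_n\|z_n\|\le4$.
\item Each coordinate map $z\mapsto z_n$ is strictly singular on $N^\perp$ and has separable range.
\end{enumerate}
\end{prop}

Let $K$ be $B_{X^*}$ with the weak$^*$ topology, so that $X\subset C(K)$, and let $M(K)=C(K)^*$. If $z$ is a linear functional whose domain contains $A\subset C(K)$, put $p_A(z)=\sup_{a\in A}|z(a)|$.

\begin{defn}
A nonempty set $A\subset B_{C(K)}$ is \emph{tame} if
\begin{itemize}
\item[(a)] its members have a common Lipschitz constant for the norm metric of $K$;
\item[(b)] $(g(t_n))_n$ converges whenever $g$ is in the pointwise closure $\bar A\subset\rr^K$ and $(t_n)\subset K$ is weakly Cauchy in $X^*$.
\end{itemize}
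\end{defn}

The set $B_X$ is tame. So are nonempty subsets and finite unions of tame sets. Recall that a set is \emph{weakly precompact} if each sequence in it has a weakly Cauchy subsequence. By a theorem of C. Stegall, this property passes to closed absolutely convex hulls (see \cite{Ro,Rod}).

\begin{lem}\label{hull}
If $A$ is tame, the closure $W$ of $\{\mu|_A:\mu\in B_{M(K)}\}$ in $\ell_\infty(A)$ is separable and weakly precompact.
\end{lem}

\begin{proof}
Restriction embeds $C(\bar A)$ isometrically into $\ell_\infty(A)$. Define $\iota:K\to C(\bar A)$ by $\iota(t)(g)=g(t)$. Its range is separable by (a). It is weakly precompact by (b) and dominated convergence. For $u\in C(\bar A)$ the function $t\mapsto\|\iota(t)-u\|=\sup_{a\in A}|a(t)-u(a)|$ is lower semicontinuous. So $\iota$ is Borel, and it is Bochner integrable for every $\mu\in M(K)$. Since $\int\iota\,d\mu$ restricts to $\mu|_A$, the set $W$ lies in the closed absolutely convex hull of $\iota(K)$.
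\end{proof}

The next lemma is the main point of the section.

\begin{lem}\label{maxima}
For every tame $A$ there is a countable tame $A'$ with the following property. Let $(\mu_n)$ be bounded in $M(K)$ with $p_A(\mu_n-\mu_m)>1$ for $n\ne m$, and let $\ee>0$. Then there is a finite sum $\nu=\sum c_n\mu_n$ with
$$\sum|c_n|\le2,\qquad p_A(\nu)<\ee,\qquad p_{A'}(\nu)\ge 1/20.$$
\end{lem}

\begin{proof}
Let $T_r$ be the tree of finite sequences $(w_i)$ in $W$ such that $\|\sum c_iw_i\|\ge r^{-1}\sum|c_i|$ for all scalars $c_i$. By Lemma \ref{hull} it is a closed well-founded tree on a Polish space, so its rank is countable \cite[31.1]{Ke}. Choose a Schreier family $\mathcal S$ \cite{AA} whose rank, as a tree under end extension, exceeds the ranks of all $T_r$, $r\in\nn$. Recall that $\mathcal S$ consists of finite sets, is closed under subsets, and is compact in $2^\nn$.

Let $(t_i)$ be norm dense in $K$ and, with $\max\emptyset=0$, put
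\begin{align*}
A_k&=\{\tfrac12(a-a')^+:\ a,a'\in A,\ |(a-a')(t_i)|\le1/k\text{ for }i\le k\},\\
A'&=\{\max_{k\in F}g_k:\ F\in\mathcal S,\ g_k\in A_k\}.
\end{align*}
Condition (a) passes to $A'$. It also gives $\sup_{g\in A_k}g(t)\to0$ as $k\to\infty$, for each $t\in K$. Consider a net in $A'$, putting $g_k=0$ for $k\notin F$. Along a subnet the sets $F$ converge in $\mathcal S$ and each $g_k$ converges pointwise. By the preceding limit, the subnet converges to a finite maximum of functions $\frac12(a-a')^+$ with $a,a'\in\bar A$. Hence $A'$ satisfies (b).

Now let $(\mu_n)$ be given. We may assume that it is weak$^*$ convergent. For suitable signs, $\nu_n=\pm(\mu_{2n}-\mu_{2n+1})$ is weak$^*$ null and $\nu_n(a_n)>1$ for some $a_n\in A$. After passing to a subsequence, $(a_n)$ converges pointwise, by (a), and $|\nu_n(a_{n-1})|<1/5$. One of the functions $\frac12(a_n-a_{n-1})^+$ and $\frac12(a_{n-1}-a_n)^+$, which we call $g_n$, then has $|\nu_n(g_n)|>1/5$. Change the sign of $\nu_n$ if necessary so that $\nu_n(g_n)>1/5$.

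The sequence $(g_n)$ is pointwise null and eventually belongs to each $A_k$. We may assume that $|\nu_n|$ converges weak$^*$ to some $\sigma$. As $m\to\infty$ we have $\sigma(g_m)\to0$, and $|\nu_n|(g_m)\to0$ for each $n$. So a further subsequence, relabelled, satisfies
\begin{equation}\label{disjoint}
g_n\in A_n,\qquad |\nu_n|(g_m)<2^{-m}/20\quad(m\ne n).
\end{equation}

There are $F\in\mathcal S$ and scalars with $\sum_{n\in F}|d_n|=1$ such that $\nu=\sum_{n\in F}d_n\nu_n$ has $p_A(\nu)<\ee$. Otherwise, with $R=\sup\|\nu_n\|$ and $r\ge R/\ee$, the map $F\mapsto(\nu_n|_A/R)_{n\in F}$ would be strictly increasing from $\mathcal S$ into $T_r$, contrary to the choice of $\mathcal S$. Replacing $\nu$ by $-\nu$ if necessary, $F^+=\{n\in F:d_n>0\}$ satisfies $\sum_{F^+}d_n\ge1/2$. Let $v=\max_{n\in F^+}g_n\in A'$. By \eqref{disjoint}, $\nu_n(v)$ is within $1/20$ of $\nu_n(g_n)$ if $n\in F^+$, and within $1/20$ of $0$ otherwise. Therefore $\nu(v)\ge\frac1{10}-\frac1{20}$.

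Finally, replace $A'$ by a countable subset that is dense in the supremum norm. This does not change $p_{A'}$ on $M(K)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{system}]
Let $A^0=B_X$ and $A^{j+1}=A^j\cup(A^j)'$. Writing $\aco$ for the absolutely convex hull, set
$$C_{j,k}=2^{k-j}\big(\aco(A^j)\cap4^{-k}B_{C(K)}\big)\qquad(j,k\ge0).$$
List these sets as $C_0=C_{0,0}=B_X,C_1,C_2,\dots$. Let $V_n$ be the completion of $\sspan C_n$ under the gauge of $C_n$. The gauge of $C_{j,k}$ is equivalent to the gauge $q_j$ of $\aco(A^j)$. Since $A^j\setminus B_X$ is countable, each $V_n$ is separable. Let $N$ be the kernel of the summation map $\bigoplus_n\sspan C_n\to C(K)$. Then $N^\perp$ is the space of linear functionals $z$ on $\sspan\bigcup C_n$ with $\|z\|=\sup_np_{C_n}(z)<\infty$. Functions in $C_{j,k}$ are bounded by $2^{-j-k}$, so evaluation at $t$ proves (1).

For $z\in N^\perp$ and $a\in\sspan A^j$ we have
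$$|z(a)|\le2^{j-k}\|z\|\max\{q_j(a),4^k\|a\|_\infty\}.$$
The Hahn--Banach theorem therefore gives $\mu\in M(K)$ with
\begin{equation}\label{absorb}
\|\mu\|\le2^{j+k}\|z\|,\qquad p_{A^j}(z-\mu)\le2^{j-k}\|z\|.
\end{equation}
By \eqref{absorb} and Lemma \ref{hull}, $N^\perp$ is separable for each $p_{A^j}$. Each $p_{C_n}$ is dominated by a multiple of some $p_{A^j}$, so the coordinate maps have separable range.

Suppose one of them is not strictly singular. Then $\|z\|\le Mp_{A^j}(z)$ on an infinite dimensional subspace $Z$, for some $M$ and $j$. Choose $z^{n}\in Z$ with $p_{A^j}(z^n)\le4$ and $p_{A^j}(z^n-z^m)\ge2$ for $n\ne m$. For $0<\ee<1/2$, \eqref{absorb} gives a bounded sequence of measures with $p_{A^{j+1}}(z^n-\mu_n)\le\ee$. Take $(c_n)$ from Lemma \ref{maxima} for $A=A^j$ and let $z=\sum c_nz^n$. Then $p_{A^j}(z)\le3\ee$, and so
$$\tfrac1{20}-2\ee\le p_{A^{j+1}}(z)\le2^{j+1}\|z\|\le3\cdot2^{j+1}M\ee.$$
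This is false for small $\ee$.
\end{proof}

\section{The construction of $G$ and its estimates}

Let $\Lambda$ be $\omega$ or $\omega_1$. For each $\lambda\in\Lambda$ we are given a Banach space $U_\lambda$, a $1$-norming subspace $F_\lambda\subset U_\lambda^*$, and a countable $\qq$-subspace $D_\lambda=\{d_{\lambda,i}:i\in\nn\}$ of $F_\lambda$. Let $c_{00}=\bigoplus U_\lambda$ and $c_{00}^*=\bigoplus F_\lambda$ be the algebraic direct sums. Members of $\bigoplus D_\lambda$ are called \emph{rational}. We write $x<y$ if $\max\supp x<\min\supp y$, and $Ix$ for the restriction of $x$ to an interval $I\subset\Lambda$. Fix
$$m_j=2^{2^j},\qquad n_0=1,\qquad n_j=m_j(20n_{j-1})^{m_j+2}\qquad(j\ge1).$$
Note that $m_{j+1}=m_j^2$ and $\sum_{j\ge J}1/m_j\le2/m_J\le1/2$.

We identify $j\in\nn=\{1,2,\dots\}$ with the $0$-$1$ word obtained by deleting the leading digit of its binary expansion. Its length is $|j|$, and $s\sqsubseteq j$ means that $j$ extends $s$. A \emph{branch} is an element $b\in2^\nn$. The words \emph{on} $b$ are its initial segments $b|\ell$.

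For the coding we fix finite sets $c_p(\beta)\ni\beta$, for $p\in\nn$ and $\beta\in\Lambda$, which increase to $[0,\beta]$ as $p\to\infty$ and satisfy
\begin{equation}\label{rho}
\gamma\in c_p(\beta)\ \Longrightarrow\ c_p(\gamma)=c_p(\beta)\cap[0,\gamma].
\end{equation}
If $\Lambda=\omega$, take $c_p(\beta)=[0,\beta]$. If $\Lambda=\omega_1$, take $c_p(\beta)=\{\beta\}\cup\{\gamma<\beta:\varrho(\gamma,\beta)\le p\}$, where $\varrho$ is the function of S. Todor\v{c}evi\'c \cite{To,ALT}. These sets are finite, and \eqref{rho} expresses the two subadditivity properties of $\varrho$.

Let $f_1<\dots<f_k$ be nonzero, rational, and supported in the set $c_p(\max\supp f_k)=\{\lambda_1<\dots<\lambda_r\}$. This holds for all large $p$. The \emph{$p$-type} of $(f_l)_{l\le k}$ is the matrix whose $(l,u)$ entry is the least $i$ with $f_l(\lambda_u)=d_{\lambda_u,i}$. Fix an injection $\sigma$ from the pairs (integer, finite integer matrix) into $\nn$.

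\begin{defn}\label{functionals}
Suppose a norm on $c_{00}$ is given.
\begin{enumerate}
\item A functional has \emph{weight} $j$ if it equals $m_j^{-1}\sum_{r\le d}g_r$, where $d\le n_j$ and $g_1<\dots<g_d$ in $c_{00}^*$ have dual norm at most $1$.
\item A finite or infinite sequence $f_1<f_2<\cdots$ of nonzero rational functionals, with specified weights $j_1,j_2,\dots$, is \emph{special} if $j_1$ is the empty word and each later weight has the form $j_{k+1}=j_k0^{\sigma(p,\tau)}1$. Here $p\ge k$ and $\tau$ is the $p$-type of $(f_l)_{l\le k}$.
\item A \emph{segment} is a single functional with a specified weight, or a sum $\pm\sum_{k=k_0}^{k_1}If_k$ with $(f_k)$ special and $I$ an interval. In the latter case its weights are $j_{k_0},\dots,j_{k_1}$.
\item A \emph{tree functional} is a sum $\Phi=\sum_{|s|=\ell}\phi_s$, where $\ell\ge0$ and each $\phi_s$ is zero or a segment all of whose weights extend $s$.
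\end{enumerate}
\end{defn}

In a special sequence $j_k$ contains exactly $k-1$ ones. The earlier weights are those proper initial segments of $j_k$ that are empty or end in $1$. A weight occurs at most once in a tree functional, so we may write $\Phi=\sum_j\Phi_j$. For an interval $H\subset\nn$, the sum $\Phi_H=\sum_{j\in H}\Phi_j$ is again a tree functional. We write $\Phi_{\ge J}$ when $H=[J,\infty)$.

Consider the norms on $c_{00}$ that lie between the $\ell_\infty$-sum norm and the $\ell_1$-sum norm and satisfy $\|Ix\|\le\|x\|$ for all intervals. They form a complete lattice. Assign to such a norm the norm $\max\{\|x\|_\infty,\sup_\Phi\Phi(x)\}$, where $\Phi$ ranges over its tree functionals. This is an increasing map of the lattice into itself, so it has a fixed point by the Knaster--Tarski theorem. Fix one, and let $G$ be the completion of $c_{00}$. Thus
\begin{equation}\label{norm}
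\|x\|=\max\Big\{\|x\|_\infty,\ \sup_\ell\sum_{|s|=\ell}|x|_s\Big\},
\end{equation}
where $|x|_s$ is the supremum of $\phi(x)$ over segments whose weights extend $s$. Let $\|x\|_j$ be the supremum of $f(x)$ over functionals of weight $j$.

The space $c_{00}^*$ is $1$-norming for $G$. For at most $n_j$ successive vectors $x_r$, or functionals $g_r\in c_{00}^*$,
\begin{equation}\label{lower}
\sum\|x_r\|\le m_j\Big\|\sum x_r\Big\|,\qquad\Big\|\sum g_r\Big\|\le m_j\max\|g_r\|.
\end{equation}
The weights of an infinite special sequence lie on a unique branch $b$. We call the weak$^*$ sum $\varphi=\sum f_k\in B_{G^*}$ a \emph{special functional along $b$}.

\begin{rem}\label{czero}
If $\varphi_1,\dots,\varphi_d$ are special functionals along distinct branches, then $\operatorname{dist}(\sum a_i\varphi_i,c_{00}^*)\le\max|a_i|$. Indeed, choose a level $\ell$ at which the branches are distinct and delete the terms whose weights have length less than $\ell$. Every signed sum of the remaining tails is a weak$^*$ limit of tree functionals.
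\end{rem}

\begin{lem}\label{coherence}
Let $(f_l)$ and $(f'_l)$ be special sequences with the same $(k+1)$-st weight.
\begin{enumerate}
\item If $\Lambda=\omega$, then $f_l=f'_l$ for $l\le k$.
\item Let $S$ be a finite set with $S\subset c_k(\max S)$ that meets both $\bigcup_{l\le k}\supp f_l$ and $\bigcup_{l\le k}\supp f'_l$. Then $f_l$ and $f'_l$ agree on $[0,\min S]$ for $l\le k$.
\end{enumerate}
\end{lem}

\begin{proof}
The first $k$ terms have the same $p$-type for some $p\ge k$, which gives (1). For (2), let $\gamma=\min S$ and $\beta\in S\cap\bigcup_{l\le k}\supp f_l$. By \eqref{rho}, $\gamma\in c_p(\beta)\subset c_p(\max\supp f_k)$. So the part of $c_p(\max\supp f_k)$ in $[0,\gamma]$ is $c_p(\gamma)$. The same holds for $f'_k$, and equality of the types finishes the proof.
\end{proof}

\begin{defn}
A sequence $y_1<y_2<\cdots$ in $c_{00}$ is a \emph{rapidly increasing sequence (RIS)} if $\|y_i\|\le1$ for all $i$ and $\limsup_i\|y_i\|_j\le1/m_j$ for all $j$.
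\end{defn}

\begin{rem}\label{averages}
If $y$ is the average of $k$ successive vectors of norm at most $1$, then $\|y\|_j\le(1+2n_j/k)/m_j$, since an interval cuts at most two of them. So successive averages whose lengths tend to infinity form a RIS.
\end{rem}

We now estimate tree functionals on a RIS.

\begin{lem}\label{tree}
Every RIS has a subsequence $(y_i)$, and there are reals $(\alpha_b)_{b\in2^\nn}$ with $\sum_b|\alpha_b|\le1$, such that
\begin{equation}\label{treeest}
\Big|\Phi_{\ge J}\Big(\sum_{i\in E}\theta_iy_i\Big)\Big|\le14+\frac{4|E|}{m_J}+\sum_b|\alpha_b|\cdot\max_{E'}\Big|\sum_{i\in E'}\theta_i\Big|
\end{equation}
for all tree functionals $\Phi$, all $J$, all signs $\theta_i$ and all finite intervals $E$. Here $E'$ ranges over the subintervals of $E$. Moreover:
\begin{enumerate}
\item $\alpha_b=0$ unless $\inf_\ell\limsup_i|y_i|_{b|\ell}>0$.
\item Let $\varphi=\sum f_k$ be a special functional along $b$. If $\Lambda=\omega$, or if $\inf_i\max_k|f_k(y_i)|>0$, then $|\alpha_b|\le\limsup_i|\varphi(y_i)|$.
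\item If $\Lambda=\omega$ and there is no special functional along $b$, then $\alpha_b=0$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1.} We may assume that $\nu(s)=\lim_i|y_i|_s$ exists for each word $s$. The function $\nu$ decreases along branches, and $\sum_{|s|=\ell}\nu(s)\le1$ by \eqref{norm}. Put $\nu(b)=\inf_\ell\nu(b|\ell)$. Then $\sum_b\nu(b)\le1$. For $L\ge|t|$,
$$|y|_t\le\sum_{j\sqsupseteq t,\ |j|<L}\|y\|_j+\sum_{s\sqsupseteq t,\ |s|=L}|y|_s.$$
Hence the sum of $\nu$ over an antichain is at most $3/2$. For $\delta>0$ the tree $\{t:\nu(t)\ge\delta\}$ therefore has finitely many maximal nodes. By K\"onig's lemma, all but finitely many of its nodes lie on the finitely many branches with $\nu(b)\ge\delta$.

\emph{Step 2.} Pass to a subsequence and choose $1\le\ell_1<k_1<\ell_2<k_2<\cdots$ such that $\supp y_i\subset c_{k_i}(\max\supp y_i)$ and
\begin{equation}\label{scales}
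\sum_{|s|=\ell_i}\big||y_i|_s-\nu(s)\big|\le2^{-i},\quad \|y_i\|_j\le\frac2{m_j}\ \ (|j|<\ell_i),\quad\sum_{|j|\ge k_i}\|y_i\|_j\le2^{-i}.
\end{equation}
These conditions survive further passages to subsequences if each vector keeps its two integers. Let $H_i=\{j:\ell_i\le|j|<k_i\}$. For a special sequence $f=(f_l)$, let $f^{[i]}$ be the sum of the terms with weight in $H_i$. These terms are among the first $k_i$.

Say that $f$ \emph{reaches $i$ along $b$} if its $(k_i+1)$-st weight exists and lies on $b$, and $\supp f^{[i]}$ meets $\supp y_i$. For $i<i'$, Lemma \ref{coherence} with $S=\supp y_{i'}$ shows that $f^{[i]}(y_i)$ is the same for all $f$ that reach $i'$ along $b$. Call this number $\alpha_b(i,i')$, and let it be $0$ if there is no such $f$. Note that $|\alpha_b(i,i')|\le|y_i|_{b|\ell_i}$ and $|y_i|_{b|\ell_i}\to\nu(b)$.

By Ramsey's theorem and diagonalization, we may assume that for each of the countably many $b$ with $\nu(b)>0$ there is $\alpha_b$ with $\sup_{i'>i}|\alpha_b(i,i')-\alpha_b|\to0$. Put $\alpha_b=0$ for the other branches. Then $|\alpha_b|\le\nu(b)$, which proves (1) and $\sum|\alpha_b|\le1$.

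For (2), each fixed $f_l$ vanishes on $y_i$ for large $i$. So \eqref{scales} and dominated convergence give $\sum_{l:j_l\notin H_i}|f_l(y_i)|\to0$. In particular $f^{[i]}(y_i)-\varphi(y_i)\to0$. If $\inf_i\max_k|f_k(y_i)|>0$, it also follows that $f$ reaches all large $i'$ along $b$. If $\Lambda=\omega$, Lemma \ref{coherence}(1) gives $\alpha_b(i,i')\in\{0,f^{[i]}(y_i)\}$. This proves (2). If $\Lambda=\omega$ and $\alpha_b\ne0$, there are arbitrarily long special sequences with weights on $b$. By Lemma \ref{coherence}(1) they determine an infinite one, which proves (3).

\emph{Step 3.} Choose a final subsequence recursively so that, with $\ell_0=0$, $\delta_i=2^{-\ell_{i-1}-i}$ and $B_i=\{b:\nu(b)\ge\delta_i\}$, the following hold.
\begin{itemize}
\item[(a)] The words $b|\ell_i$, $b\in B_i$, are distinct and include all $t$ with $|t|=\ell_i$ and $\nu(t)\ge\delta_i$.
\item[(b)] $|y_i|_{b|\ell_i}\le2\nu(b)$ for $b\in B_i$.
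\item[(c)] $\sum_{b\in B_i}\sup_{i'>i}|\alpha_b(i,i')-\alpha_b|\le2^{-i}$.
\item[(d)] Each $b\in B_i$ either has no $1$ in a position $\ge\ell_i$, or has at least $k_i$ ones among its first $\ell_{i+1}$ digits.
\end{itemize}
This is possible by Steps 1 and 2, because the finite set $B_i$ is known before $y_i$ is chosen.

\emph{Step 4.} Let $\Phi=\sum_{|s|=\ell}\phi_s$. We may assume $\Phi=\Phi_{\ge J}$. By \eqref{scales}, replacing $\Phi(y_i)$ by $\Phi_{H_i}(y_i)$ for all $i\in E$ costs at most $1+4|E|/m_J$. Let $i_0$ be least with $k_{i_0}>\ell$. Then $\Phi_{H_i}=0$ for $i<i_0$, and the indices $i_0$ and $i_0+1$ contribute at most $2$. The remaining indices form an interval $E_0$ on which $\ell\le\ell_{i-1}$.

For $i\in E_0$, the weights of $\phi_s$ in $H_i$, if there are any, extend a single word $t(s,i)$ of length $\ell_i$. Distinct $s$ give distinct words. By (a) and \eqref{scales}, the $s$ for which $t(s,i)$ lies on no member of $B_i$ contribute at most $2^\ell\delta_i+2^{-i}\le2^{1-i}$. Summed over $i$ this is at most $2$.

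The other terms can be grouped by branches. Given $b$, let $\phi=\phi_{b|\ell}$ and
$$P_b=\{i\in E_0:\ b\in B_i\text{ and some weight of $\phi$ extends }b|\ell_i\}.$$
This is an interval, and $b$ contributes $\Sigma_b=\sum_{i\in P_b}\theta_i\phi_{H_i}(y_i)$. By (b), each term has modulus at most $2\nu(b)$. If $\phi$ is a single weighted functional, at most one term is nonzero. Otherwise there are a special sequence $f$, an interval $I$ and a fixed sign such that $\phi_{H_i}=\pm If^{[i]}$ for all $i$.

Let $P'$ be $P_b$ without its last element. For $i\in P'$, some weight of $f$ extends $b|\ell_{i+1}$. By (d), either $f$ has no weight in $H_i$ or its $(k_i+1)$-st weight lies on $b$. So $\phi_{H_i}(y_i)=0$ unless $f$ reaches $i$ along $b$. If no index of $P'$ is reached, all these terms vanish. Otherwise let $i'$ be the last one reached, and let
$$E'=\{i\in P':\ i<i',\ \supp y_i\subset I\}.$$
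This is an interval on which $\phi_{H_i}(y_i)=\pm\alpha_b(i,i')$. Outside $E'$ at most four terms of $\Sigma_b$ are nonzero: those at $\max P_b$, at $i'$, and at the two vectors that $I$ may cut. In every case
$$|\Sigma_b|\le8\nu(b)+|\alpha_b|\max_{E'}\Big|\sum_{i\in E'}\theta_i\Big|+\sum_{i:\,b\in B_i}\sup_{i'>i}|\alpha_b(i,i')-\alpha_b|.$$
Sum over $b$ and use (c). The constant terms add up to $1+2+2+8+1=14$.
\end{proof}

The weights smaller than $J$ are handled by an induction.

\begin{lem}\label{upper}
Let $\eta\ge0$, and let $u_1<\dots<u_{n_J}$ have norm at most $1$. Suppose that
$|\Phi_{\ge J}(\sum_{i\in E}u_i)|\le15+(\eta+4/m_J)|E|$
for all tree functionals $\Phi$ and intervals $E$. Then $u=n_J^{-1}\sum u_i$ satisfies
$$\|u\|\le2\eta+10/m_J,\qquad\|u\|_j\le(2\eta+10/m_J)/m_j\quad(j<J).$$
\end{lem}

\begin{proof}
Put $a=\eta+4/m_J$, $w=\sum u_i$ and $r_d=(20n_{J-1})^{d+1}$. Let $e(I)$ be the number of $i$ with $\supp u_i\subset I$. We claim that for all $d\ge0$ and all intervals $I$,
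\begin{equation}\label{induct}
\|Iw\|\le(2a+2^{-d})e(I)+r_d.
\end{equation}
For $d=0$ this is the triangle inequality. Assume it for $d$ and let $\Phi$ be a tree functional. Since $I$ cuts at most two of the $u_i$, we have $|\Phi_{\ge J}(Iw)|\le17+ae(I)$. For $j<J$, applying \eqref{induct} to at most $n_j$ disjoint subintervals of $I$ gives
\begin{equation}\label{inductj}
\|Iw\|_j\le m_j^{-1}\big((2a+2^{-d})e(I)+n_jr_d\big).
\end{equation}
As $\sum1/m_j\le1/2$, we get $|\Phi(Iw)|\le(2a+2^{-d-1})e(I)+17+n_{J-1}r_d$. Also $\|Iw\|_\infty\le1$. Now \eqref{norm} yields \eqref{induct} for $d+1$. To finish, take $d=m_J$ and $I=\Lambda$ in \eqref{induct} and \eqref{inductj}, and use $2^{-d}\le1/m_J$ and $n_{J-1}r_d\le n_J/m_J$.
\end{proof}

\begin{defn}
A pair $(x,f)\in c_{00}\times c_{00}^*$ is \emph{$J$-exact} if $f$ is rational of weight $J$, $f(x)=1$, and
$$\|x\|\le30,\qquad\|x\|_j\le30/m_j\ \ (j<J),\qquad|\Phi_{\ge J+1}(x)|\le30/m_J$$
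for every tree functional $\Phi$. A sequence $(x_k,f_k)_{k\in\nn}$ is \emph{dependent} if $(f_k)$ is special with weights $j_k$, each pair $(x_k,f_k)$ is $j_k$-exact, and the sets $\supp x_k\cup\supp f_k$ are successive.
\end{defn}

\begin{lem}\label{exact}
Let $w_1<w_2<\cdots$ be nonzero, and assume one of the following.
\begin{itemize}
\item[(V)] The $w_n$ belong to $c_{00}$, and each $D_\lambda$ is dense in $F_\lambda$.
\item[(F)] The $w_n$ are rational functionals.
\end{itemize}
Then there are dependent sequences $(x_k,f_k)$, along continuum many distinct branches, such that $\sspan\{w_n:n\equiv k\bmod2\}$ contains $x_k$ in case (V) and $f_k$ in case (F). All their supports lie in the smallest interval containing the supports of the $w_n$.
\end{lem}

\begin{proof}
Let $Z$ be the span of a tail of the even terms, or of the odd terms, taken over $\qq$ in case (F). Fix $k\ge2$, choose $j$ with $n_{j-1}\ge k$, and let $d=m_j$. Then $k^d\le n_j$. We first find an average $y$ of $k$ successive vectors of norm at most $1$ and a rational $g$ with $\|g\|\le1$ and $g(y)\ge1/3$, such that $y\in Z$ in case (V) and $g\in Z$ in case (F).

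In case (V), some such average of vectors of $Z$ has norm at least $1/2$. Otherwise, by iteration, a sum of $k^d$ successive unit vectors of $Z$ would have norm at most $(k/2)^d$, contradicting \eqref{lower}. Choose $g$ rational and almost norming this average, supported in the smallest interval containing its support.

In case (F), there are nonzero $g_1<\dots<g_k$ in $Z$ with $\|\sum g_r\|\le2\min\|g_r\|$. Otherwise a sum of $k^d$ successive members of $Z$ with norms in $[1/2,1]$ would have norm at least $2^{d-1}>m_j$, again contradicting \eqref{lower}. After a rational rescaling, $g=\sum g_r$ has norm at most $1$ and each $\|g_r\|>1/3$. For each $r$ choose a vector of norm at most $1$, supported in the smallest interval containing $\supp g_r$, on which $g_r\ge1/3$. Let $y$ be their average.

Letting $k$ grow, we obtain pairs $(y_i,g_i)$ on successive intervals, and $(y_i)$ is a RIS by Remark \ref{averages}. Pass to the subsequence of Lemma \ref{tree}. Given $J$, put
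$$x=\frac{m_J}{n_J}\sum_{i\le n_J}(-1)^iy_i,\qquad f=\frac1{m_J}\sum_{i\le n_J}(-1)^ig_i.$$
For alternating signs the last term in \eqref{treeest} is at most $1$. Lemma \ref{upper} with $\eta=0$ gives $\|x\|\le10$ and $\|x\|_j\le10/m_j$ for $j<J$. By \eqref{treeest} for $J+1$,
$$|\Phi_{\ge J+1}(x)|\le15m_J/n_J+4m_J/m_{J+1}\le10/m_J.$$
Since $f(x)\ge1/3$, the pair $(x/f(x),f)$ is $J$-exact.

Now choose exact pairs recursively, using tails of the odd and even terms in turn. After each choice, every sufficiently large $p$ determines an allowed next weight. Two values of $p$ give incomparable words. So we obtain continuum many branches.
\end{proof}

\begin{prop}\label{dependent}
Let $(x_k,f_k)$ be a dependent sequence along $b$.
\begin{enumerate}
\item $\psi(x_k)\to0$ for every special functional $\psi$ along a branch other than $b$.
\item For each $\ee>0$ there is a finite nonempty set $P$ with
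$\|\sum_{k\in P}(x_{2k}-x_{2k+1})\|<\ee|P|$.
\end{enumerate}
\end{prop}

\begin{proof}
If $s$ is not on $b$, no $j_k$ extends $s$. Exactness then gives
\begin{equation}\label{off}
\limsup_k|x_k|_s\le30\sum_{j\sqsupseteq s}1/m_j,
\end{equation}
and the right side tends to $0$ as $|s|\to\infty$. This proves (1), since any finite initial sum of $\psi$ eventually vanishes on $x_k$.

The vectors $y_k=(x_{2k}-x_{2k+1})/60$ form a RIS. Apply Lemma \ref{tree}. By \eqref{off} and part (1) of that lemma, $\alpha_{b'}=0$ for $b'\ne b$. For $\varphi=\sum f_k$ we have $\varphi(y_k)=0$ and $f_{2k}(y_k)=1/60$, so $\alpha_b=0$ by part (2). Lemma \ref{upper} with $\eta=0$ now shows that an average of $n_J$ of the $y_k$ has norm at most $10/m_J$.
\end{proof}

\section{$X$ is a subspace of $\YY$}

Assume CH. List up to isometry, as $(X_\gamma)_{\gamma<\omega_1}$, all spaces with separable dual and no $c_0$ quotient. Partition $\Lambda=\omega_1$ into an uncountable set $\Gamma$ and countably infinite sets $\Lambda_\gamma$, $\gamma<\omega_1$. Apply Proposition \ref{system} to $X_\gamma$, index the resulting spaces as $(V_\lambda)_{\lambda\in\Lambda_\gamma}$, and call the resulting subspace $N_\gamma$. For $\tau\in\Gamma$ let $V_\tau=\rr$.

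Form $G$ with $U_\lambda=V_\lambda^*$, $F_\lambda=V_\lambda$ and $D_\lambda$ dense in $V_\lambda$. Let $e_\tau\in G$ be the unit vector at $\tau\in\Gamma$, let $P_\delta$ be the restriction to $[0,\delta)$, and let $G_*$ be the closure of $c_{00}^*$ in $G^*$.

\begin{lem}\label{dual}
$G$ is isometrically the dual of $G_*$. Each $z\in G$ lies in the closed span of its coordinates $z_\lambda$.
\end{lem}

\begin{proof}
The natural map $G\to(G_*)^*$ is isometric. Let $z\in(G_*)^*$, and define $(Iz)(g)=z(Ig)$. By \eqref{lower}, $\sum_{r\le n_j}\|I_rz\|\le m_j\|z\|$ for successive intervals $I_r$. Since $n_j/m_j\to\infty$, the net $(P_\gamma z)_{\gamma<\delta}$ is Cauchy for every limit ordinal $\delta\le\omega_1$. Its limit is $P_\delta z$. By transfinite induction, each $P_\delta z$ lies in the closed span of the vectors $z_\lambda=z|_{V_\lambda}\in U_\lambda$.
\end{proof}

Let $N=\sum_\gamma N_\gamma\subset c_{00}^*$, and let $\Delta\subset G$ be its annihilator. By Proposition \ref{system}, the coordinate maps are strictly singular on $\Delta$ and have separable range. By Lemma \ref{dual},
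\begin{equation}\label{heads}
P_\delta(\Delta)\text{ is separable for each }\delta<\omega_1.
\end{equation}

\begin{lem}\label{separated}
For each infinite dimensional closed $Z\subset\Delta$ there are $c>0$ and special functionals, along continuum many distinct branches, whose restrictions to $Z$ are at mutual distance at least $c$.
\end{lem}

\begin{proof}
Let $\delta\le\omega_1$ be least such that $P_\delta|_Z$ is not strictly singular. Since the coordinate maps are strictly singular, $\delta$ is a limit ordinal. Choose an infinite dimensional $Z'\subset Z$ on which $P_\delta$ is an isomorphism. All $P_\gamma$, $\gamma<\delta$, are strictly singular on $Z'$. So there are $z_n\in Z'$ and unit vectors $w_1<w_2<\cdots$ in $c_{00}$, supported below $\delta$, with $\sum\|P_\delta z_n-w_n\|\le1/200$. The linear map defined by $Sw_n=z_n$ satisfies $\|P_\delta Sw-w\|\le\|w\|/200$, and hence it is bounded.

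Apply Lemma \ref{exact}(V). Let $\varphi$ and $\psi$ be the special functionals of two of the resulting sequences, along different branches, and let $(x_k)$ be the vectors of the first. Both functionals are supported below $\delta$. By Proposition \ref{dependent}(1),
$$\liminf_k(\varphi-\psi)(Sx_k)\ge1-60/200>1/2.$$
As $\|Sx_k\|\le30\|S\|$, we may take $c=1/(60\|S\|)$.
\end{proof}

\begin{lem}\label{angle}
No two non-separable closed subspaces of $\Delta$ form a topological direct sum.
\end{lem}

\begin{proof}
Suppose $Z_0$ and $Z_1$ do. By \eqref{heads}, no $P_\delta$ with $\delta<\omega_1$ is bounded below on either of them. So we can choose unit vectors, alternately in $Z_1$ and $Z_0$, forming a small perturbation of a sequence $w_1<w_2<\cdots$ of unit vectors in $c_{00}$. Then there is $M$ such that $\|u\|\le M\|u-v\|$ whenever $u$ is in the span of the even $w_n$ and $v$ is in the span of the odd ones. Take a dependent sequence from Lemma \ref{exact}(V) and a set $P$ from Proposition \ref{dependent}(2). Put $u=\sum_{k\in P}x_{2k}$ and $v=\sum_{k\in P}x_{2k+1}$. The special functional $\sum f_k$ shows that $\|u\|\ge|P|$, while $\|u-v\|<\ee|P|$. This is a contradiction for $\ee<1/M$.
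\end{proof}

We now change the predual of $G$. Elements of $G$ have countable support. So by \eqref{heads} and CH, $\Delta$ has $\aleph_1$ separable infinite dimensional closed subspaces. List them as $(Z_\tau)_{\tau\in\Gamma}$, each occurring uncountably often. For each of these subspaces fix a family as in Lemma \ref{separated}. Recursively choose $\varphi_\tau$ from the family of $Z_\tau$, along a branch not used earlier. Let
$$\widehat G=\overline{\sspan}\,\big(G_*\cup\{\varphi_\tau:\tau\in\Gamma\}\big)\subset G^*.$$
For each $Z=Z_\tau$ the set of restrictions $\widehat G|_Z\subset Z^*$ is non-separable. On the other hand $G_*|_Z$ is separable, because $Z$ has countable support.

Let $q:\widehat G\to\widehat G/G_*$ be the quotient map. By Remark \ref{czero} there is a contraction $T:c_0(\Gamma)\to\widehat G/G_*$ sending the $\tau$-th unit vector to $q\varphi_\tau$. The formula $Rg=(g(e_\tau))_{\tau\in\Gamma}$ defines a contraction $R:\widehat G\to c_0(\Gamma)$, since the coordinates of a functional of weight $j$ have norm at most $1/m_j$. Put
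$$Y=\ker\big(q-\tfrac1{10}TR\big).$$

\begin{lem}\label{predual}
Evaluation is an isomorphism from $G$ onto $Y^*$, and $Y+G_*$ is dense in $\widehat G$.
\end{lem}

\begin{proof}
Let $g_0\in G_*$. Choose $g_{n+1}\in\widehat G$ recursively with $qg_{n+1}=\frac1{10}TRg_n$ and $\|g_{n+1}\|\le\frac15\|g_n\|$. Then $y=\sum_{n\ge0}g_n$ belongs to $Y$ and $\|y-g_0\|\le\frac14\|g_0\|$. Hence $\|z|_Y\|\ge\frac35\|z\|$ for $z\in G$.

For $w\in(\widehat G/G_*)^*$ we have $T^*w=(w(q\varphi_\tau))_\tau\in\ell_1(\Gamma)$. So the vector
$$z_w=\tfrac1{10}\sum_\tau w(q\varphi_\tau)e_\tau$$
belongs to $G$, and it agrees with $q^*w$ on $Y$. By Lemma \ref{dual}, every functional on $\widehat G$ has the form $z+q^*w$ with $z\in G$. On $Y$ it is given by $z+z_w$, so evaluation is onto $Y^*$. Finally, if $q^*w$ vanishes on $Y$, then $z_w=0$. Thus $w$ vanishes on all $q\varphi_\tau$, and $w=0$. This proves the density.
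\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\lambda\notin\Gamma$ both $q$ and $R$ vanish on $V_\lambda$. Hence $V_\lambda\subset Y$ and $N\subset Y$. Define $\YY=Y/\overline N$. Lemma \ref{predual} identifies $\YY^*$ isomorphically with $\Delta$.

The space $X_\gamma$ is one of the $V_\lambda$, $\lambda\in\Lambda_\gamma$. By Proposition \ref{system}(1), each $t\in B_{X_\gamma^*}$ extends to an element of $\Delta$ supported on $\Lambda_\gamma$ and of norm at most $4$. Therefore $\frac14\|x\|\le\|x+\overline N\|\le\|x\|$ for $x\in X_\gamma$. So every $X_\gamma$ embeds into $\YY$.

Suppose $Q$ maps $\YY$ onto a separable infinite dimensional space $S$. Choose a separable infinite dimensional closed $Z\subset Q^*(S^*)\subset\Delta$. Then $Y|_Z$ is a continuous image of $S$, so it is separable. Since $G_*|_Z$ is separable, Lemma \ref{predual} shows that $\widehat G|_Z$ is separable, a contradiction. Thus $\YY$ has no separable quotient. Its density is $\aleph_1$, because that of $\widehat G$ is $\aleph_1$. As noted in the introduction, no subspace of $\YY$ can have $c_0$ as a quotient. This proves the dichotomy.

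If a quotient of $\YY$ were a direct sum of two infinite dimensional spaces, both would be non-separable. Their duals would contradict Lemma \ref{angle}.

Finally, each separable subspace of $\Delta$ lies in $\Delta\cap P_\delta G$ for some $\delta<\omega_1$. This space is $\sigma(G,G_*)$-closed, and it is separable by \eqref{heads}. So it is a separable dual space. Hence $\YY^*$ has the Radon--Nikod\'ym property, and $\YY$ is Asplund by \cite{St}.
\end{proof}

Recall that a closed subspace $M\subset Y$ is a \emph{quasi-complement} of $X\subset Y$ if $X\cap M=\{0\}$ and $X+M$ is dense. If $X$ is separable and infinite dimensional, then so is $Y/M$. This gives the following.

\begin{cor}
Under CH, every separable infinite dimensional reflexive space, in particular $\ell_2$, embeds into an Asplund space in which it has no quasi-complement.
\end{cor}

\section{Separable superspaces whose quotients have non-separable duals}

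In this section we work in ZFC. Let $X$ be infinite dimensional, with separable dual and no $c_0$ quotient, and take $(V_n)$ and $N$ from Proposition \ref{system}. This time we form $G$ with $\Lambda=\omega$, $U_n=V_n$ and $F_n=V_n^*$. We choose $D_n$ so that its closure contains the range of the $n$-th coordinate map on $N^\perp$. The space $G$ is separable. As before, $P_n$ is the restriction to $[0,n)$ and $G_*$ is the closure of $c_{00}^*$ in $G^*$. Let $q:G^*\to G^*/G_*$ be the quotient map.

\begin{lem}\label{corona}
Every infinite dimensional closed subspace of $G^*/G_*$ contains $c_0$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the set of branches $b$ along which there is a special functional $\varphi_b$. This functional is unique by Lemma \ref{coherence}(1). Remark \ref{czero} gives a contraction $T:c_0(\Gamma)\to G^*/G_*$ sending the $b$-th unit vector to $q\varphi_b$. It suffices to show that $T$ is onto. Indeed, separable subspaces of $G^*/G_*$ then embed into quotients of $c_0$, and quotients of $c_0$ embed into $c_0$ \cite{JZ}.

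We show that $T^*$ is bounded below. Let $x^{**}\in G^{**}$ be a unit vector vanishing on $G_*$, and put $\eta=\sum_b|x^{**}(\varphi_b)|$. Choose $f\in B_{G^*}$ with $x^{**}(f)>1/2$. Since $P_n^{**}x^{**}=0$, the point $x^{**}$ is in the weak$^*$ closure of the vectors in $c_{00}\cap B_G$ supported in $[n,\infty)$. So every convex weak$^*$ neighborhood of $x^{**}$ contains an average of $n$ successive vectors of this kind. These averages form a net converging weak$^*$ to $x^{**}$.

Pass to a subnet along which $|\cdot|_s$ has a limit $\nu(s)$ for every $s$. By \eqref{norm}, the set $B=\{b:\inf_\ell\nu(b|\ell)>0\}$ is countable. We can therefore select from the subnet a RIS $(y_i)$ such that $f(y_i)>1/2$, $|y_i|_s\to\nu(s)$ for all $s$, and $\varphi_b(y_i)\to x^{**}(\varphi_b)$ for all $b\in B\cap\Gamma$. Parts (1)--(3) of Lemma \ref{tree} give $\sum|\alpha_b|\le\eta$. By \eqref{treeest} with all signs equal to $1$ and Lemma \ref{upper}, we have $1/2\le2\eta+10/m_J$ for every $J$. Hence $\|T^*x^{**}\|=\eta\ge1/4$.
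\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
By Sobczyk's theorem the alternatives exclude each other. Suppose (1) fails. Let $Y=G/\overline N$, so that $Y^*$ is the annihilator $\Delta$ of $N$ in $G^*$. By Proposition \ref{system}(1), $\frac14\|x\|\le\|x+\overline N\|\le\|x\|$ for $x\in V_0=X$. So $X$ embeds into $Y$.

Let $Z\subset\Delta$ be infinite dimensional and closed, and suppose it does not contain $c_0$. Then $q$ is strictly singular on $Z$ by Lemma \ref{corona}, and so is each $P_n^*$ by Proposition \ref{system}(2). Hence $Z$ contains unit vectors $z$ for which both $\|qz\|$ and $\|P_n^*z\|$ are arbitrarily small. Since $\limsup_m\|z-P_m^*z\|\le\|qz\|$, the choice of $D_n$ yields:
\begin{itemize}
\item[$(*)$] for all $n$ and $\ee>0$, some unit vector of $Z$ is within $\ee$ of a rational functional supported in $[n,\infty)$.
\end{itemize}

We claim that $\Delta$ contains no boundedly complete basic sequence. The span of such a sequence does not contain $c_0$. Applying $(*)$ to the spans of its tails, we find a block sequence of it that is equivalent to a sequence $w_1<w_2<\cdots$ of rational functionals. So $(w_n)$ is boundedly complete. But Lemma \ref{exact}(F) gives a block sequence $(f_k)$ of $(w_n)$ with $\|f_k\|\ge1/30$ and $\|\sum_{k\le r}f_k\|\le1$ for all $r$. This contradiction proves the claim.

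Every separable infinite dimensional dual space contains a boundedly complete basic sequence \cite{JR}. Hence no infinite dimensional quotient of $Y$ has separable dual. The claim also shows that $\Delta$ does not contain $\ell_\infty$. Being a dual space, it then does not contain $c_0$ \cite[2.e.8]{LT}. So $(*)$ holds for every infinite dimensional closed $Z\subset\Delta$.

Suppose that two such subspaces form a topological direct sum. Using $(*)$ in each of them in turn, we obtain nonzero rational functionals $w_1<w_2<\cdots$ and $M$ such that $\|u\|\le M\|u+v\|$ for $u$ in the span of the even $w_n$ and $v$ in the span of the odd ones. Take a dependent sequence from Lemma \ref{exact}(F), a set $P$ from Proposition \ref{dependent}(2), and $r=\max P$. Put $u=\sum_{k\le r}f_{2k}$ and $v=\sum_{k\le r}f_{2k-1}$. Then $\|u+v\|\le1$. On the other hand $u(\sum_{k\in P}(x_{2k}-x_{2k+1}))=|P|$, so $\|u\|>1/\ee$. This is a contradiction for $\ee<1/M$. Therefore $Y^*$ is HI.
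\end{proof}

Separability of $X^*$ entered the constructions only through Proposition \ref{system}. In Lemma \ref{maxima} it allowed us to measure pointwise smallness on $K$ by countably many conditions. We do not know whether it can be removed.

\begin{ques}
Does every separable space without a $c_0$ quotient embed into a separable space with HI dual? Under CH, does it embed into a space with no separable quotient?
\end{ques}

\end{document}
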